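# A Short Proof of the Capacity Scaling Law in All Operating Regimes of Large Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Özgür, Johari, Tse and Lévêque determined the capacity scaling exponent of a large random wireless network for every path loss exponent and every polynomial scaling of the SNR, and found four operating regimes. We give a short, self-contained proof of their theorem, in the same model, that treats all four regimes at once. The lower bound needs no hierarchical cooperation: relays store what they hear and forward it when the outgoing phases are opposite to the incoming ones. The upper bound needs neither percolation nor a separation of the nodes into high and low SNR classes. The two bounds meet at a saddle point of one function, and they determine the capacity up to a power of $\log n$.

## I. Introduction

The capacity $\ln(1+\mathrm{SNR})$ of a Gaussian link is limited by bandwidth when the SNR is large and by power when it is small. Both limitations belong to one family of inequalities,

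$$\ln(1+x)\le x^\gamma/\gamma,\qquad x\ge0,\quad 0<\gamma\le1, \tag{1}$$

which follows from $(1+x)^\gamma\le1+x^\gamma$. A network contains links of many lengths, so it can suffer both limitations at once. We shall see that a single well-chosen $\gamma$ still accounts for its capacity.

The study of capacity as the number of nodes grows goes back to Gupta and Kumar [2]. Özgür, Lévêque and Tse [3] found the scaling exponent for networks of fixed area and of fixed density. Özgür, Johari, Tse and Lévêque [1] then let the SNR scale freely. They place $2n$ nodes at random, form $n$ source-destination pairs, and take the SNR at the typical nearest neighbor distance to be $s=n^\beta$. Let $C_n(\alpha,\beta)$ be the total capacity when the path loss exponent is $\alpha$. Their main result is the following.

**Theorem 1.** *For all $\alpha\ge2$ and all real $\beta$, the ratio $\log C_n(\alpha,\beta)/\log n$ converges in probability to*

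$$e(\alpha,\beta)=\begin{cases}1&\beta\ge\alpha/2-1\\ 2-\alpha/2+\beta&\beta<\alpha/2-1,\ \ 2\le\alpha\le3\\ 1/2+\beta&\beta\le0,\ \ \alpha>3\\ 1/2+\beta/(\alpha-2)&0<\beta<\alpha/2-1,\ \ \alpha>3.\end{cases}$$

The proof in [1] uses the recursive hierarchical cooperation scheme of [3] and a power transfer estimate from the same paper. It adds a splitting of the receivers according to their SNR, a case analysis, and a percolation argument. The monograph [4] gives a full account built on the same schemes.

We prove Theorem 1 without using any result of these papers. Put $L=\lceil\ln n\rceil$, and write $X\lesssim Y$ if $X\le KL^KY$ for a constant $K$ depending only on $\alpha$ and $\beta$. For $\mu,\gamma\in[0,1]$, define

$$f(\mu,\gamma)=\tfrac12+\beta\gamma+\tfrac{\mu}{2}\bigl(1-(\alpha-2)\gamma\bigr).$$

In terms of the length $w=n^{\mu/2}$, this reads

$$n^{f(\mu,\gamma)}=w\sqrt n\,\bigl(s\,w^{2-\alpha}\bigr)^\gamma. \tag{2}$$

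Up to constants, $w\sqrt n$ counts the nodes within distance $w$ of a line bisecting the network. The quantity $sw^{2-\alpha}$ is the total SNR that a node receives from $w^2$ nodes at distance $w$. We show that, with high probability (w.h.p.),

$$C_n\lesssim\max_{0\le\mu\le1}n^{f(\mu,\gamma)}\qquad\text{for each fixed }\gamma\in[0,1], \tag{3}$$

$$C_n\gtrsim\min_{0\le\gamma\le1}n^{f(\mu,\gamma)}\qquad\text{for each fixed }\mu\in[0,1]. \tag{4}$$

These two bounds imply the theorem. The function $f$ is affine in each variable, with slope $(1-(\alpha-2)\gamma)/2$ in $\mu$ and slope $\beta-\mu(\alpha/2-1)$ in $\gamma$. The signs of the slopes show that the following points satisfy $f(\mu,\gamma^*)\le f(\mu^*,\gamma^*)\le f(\mu^*,\gamma)$ for all $\mu,\gamma\in[0,1]$.

| Case of Theorem 1 | $\mu^*$ | $\gamma^*$ | $f(\mu^*,\gamma^*)$ |
|---|---|---|---|
| I | $1$ | $0$ | $1$ |
| II | $1$ | $1$ | $2-\alpha/2+\beta$ |
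| III | $0$ | $1$ | $1/2+\beta$ |
| IV | $2\beta/(\alpha-2)$ | $1/(\alpha-2)$ | $1/2+\beta/(\alpha-2)$ |

Taking $\gamma^*$ in (3) and $\mu^*$ in (4) gives, w.h.p.,

$$n^{e(\alpha,\beta)}\lesssim C_n\lesssim n^{e(\alpha,\beta)}.$$

This is Theorem 1, with powers of $\log n$ in place of the factors $n^{\pm\epsilon}$ in [1]. In Regime IV the saddle point is interior, and both bandwidth and power matter.

Section II describes the model. Section III proves (3) and Section IV proves (4); each also discusses the earlier work on which it draws. Section V concludes. Two elementary estimates are proved in the appendices.

## II. Model

We use the model of [1], with distances, powers and noise normalized. The $2n$ nodes are independent and uniform in $[-\sqrt n,\sqrt n]\times[0,\sqrt n]$. They are divided into $n$ source-destination pairs independently of their positions. Let $x_k$ be the horizontal coordinate of node $k$, and $r_{ik}$ its distance to node $i$. In slot $m$, node $i$ receives

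$$Y_i[m]=\sum_{k\ne i}H_{ik}[m]X_k[m]+Z_i[m],\qquad H_{ik}[m]=\sqrt s\;r_{ik}^{-\alpha/2}e^{j\theta_{ik}[m]}.$$

The noises are i.i.d. $\mathcal{CN}(0,1)$, and every node has average power at most $1$. In each slot the phases $\theta_{ik}[m]$ are independent and uniform. The array of phases is a stationary ergodic process (fast fading), is independent of the positions, and is known causally at all nodes. We do not assume independence across time.

The positions stay fixed during communication. The capacity $C_n$ is the supremum of $nR$ over the rates $R$ that all pairs can achieve simultaneously. We measure rates in nats and take $n$ large.

The random placement enters only through the following lemma, proved in Appendix A.

**Lemma 1.** *Let $w=w(n)\ge L$ be such that $\sqrt n/w$ is an integer. The following hold w.h.p.*

*(a) Every disc of radius $1$ contains at most $L$ nodes.*

*(b) At least $n/5$ pairs have their source in $\{x\le0\}$ and their destination in $\{x\ge1\}$.*

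*(c) When the network is tiled by square cells of side $w$, each cell contains between $w^2/2$ and $2w^2$ nodes.*

*Moreover, (a) implies that for an absolute constant $K_0\ge1$ and every node $i$,*

$$\sum_{k:\ r_{ik}\ge1/L}r_{ik}^{-2}\le B:=K_0L^3. \tag{5}$$

From now on we fix a placement with these properties.

## III. Cutset Upper Bound

We first choose a cut with no very short links across it. Let $S$ consist of the nodes that can be reached from a node in $\{x\le0\}$ by zero or more steps from node to node, each of length less than $1/L$. Let $D$ consist of the other nodes.

A chain of $L$ such steps through distinct nodes would put $L+1$ nodes in a unit disc, contradicting Lemma 1(a). Every node of $S$ is therefore reached in fewer than $L$ steps, so $S\subset\{x<1\}$. By construction, $D\subset\{x>0\}$ and the distance between $S$ and $D$ is at least $1/L$. Hence

$$t_k:=\min_{i\in D}r_{ik}\ \ge\ \max(1/L,\,-x_k),\qquad k\in S. \tag{6}$$

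This pigeonhole argument takes the place of the percolation argument in [1].

By Lemma 1(b), at least $n/5$ pairs send from $S$ to $D$. Reveal the whole phase sequence $\Theta$ to all nodes. The cutset bound [15, Sec. 15.10], applied conditionally on $\Theta$, says that the total rate from $S$ to $D$ of reliable codes of length $N$ is at most

$$\frac1N\sum_{m=1}^N I\bigl(X_S[m];Y_D[m]\,\big|\,X_D[m],\Theta\bigr)+o(1).$$

Let $H[m]=(H_{ik}[m])_{i\in D,k\in S}$ and $Q[m]=\mathbb E(X_S[m]X_S[m]^*\mid\Theta)$. Since Gaussians maximize entropy, the $m$th term is at most $\mathbb E\ln\det(I+H[m]Q[m]H[m]^*)$. Choosing $m$ uniformly at random gives

$$C_n/5\le\sup_Q\ \mathbb E\ln\det(I+HQH^*). \tag{7}$$

Here $H$ has independent uniform phases. The supremum is over random positive semidefinite matrices $Q$, which may depend on $H$, with $\mathbb E\,Q_{kk}\le1$ for all $k$.

The dependence of $Q$ on $H$ allows beamforming, and this is the main difficulty in (7). Without transmitter channel knowledge, Rodolakis [5] bounds the cut capacity directly by a sum of one logarithm per node. To reach a similar sum, we follow [3] in rescaling the columns of $H$ and controlling the spectral norm by moments. In [3] the norm is used to bound received power. We keep it inside the determinant, which makes it unnecessary to split the nodes by SNR.

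**Lemma 2.** *Let $A$ be a matrix with at most $2n$ rows, whose entries have fixed moduli and independent uniform phases. If every row and every column has squared Euclidean norm at most $B$, then for every integer $p\ge1$,*

$$\mathbb E\|A\|^{2p}\le2n\,(2p)^{2p}B^p.$$

The proof is in Appendix B. Write

$$H=A\Delta^{1/2},\qquad \Delta=\mathrm{diag}(\Delta_k),\qquad\Delta_k=s\,t_k^{2-\alpha}.$$

Since $t_k\le r_{ik}$ and $\alpha\ge2$,

$$|A_{ik}|^2=t_k^{\alpha-2}r_{ik}^{-\alpha}\le r_{ik}^{-2}.$$

By (5) and (6), Lemma 2 applies to $A$. Taking $p=L$, we find that $\Lambda=\|A\|^2$ satisfies

$$(\mathbb E\Lambda^L)^{1/L}\le(2n)^{1/L}\,4L^2B\lesssim1. \tag{8}$$

Suppose for now that $1/L\le\gamma\le1-1/L$, and put $\tilde Q=\Delta^{1/2}Q\Delta^{1/2}$. Using $A^*A\preceq\Lambda I$, then Hadamard's inequality, then (1), we get

$$\begin{aligned}\ln\det(I+HQH^*)&=\ln\det(I+\tilde Q^{1/2}A^*A\,\tilde Q^{1/2})\\&\le\ln\det(I+\Lambda\tilde Q)\\&\le\sum_{k\in S}\ln(1+\Lambda\Delta_kQ_{kk})\ \le\ L\sum_{k\in S}\Delta_k^\gamma\,(\Lambda Q_{kk})^\gamma.\end{aligned}$$

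Since $\gamma/(1-\gamma)\le L$, Hölder's inequality and (8) give

$$\mathbb E(\Lambda Q_{kk})^\gamma\le\bigl(\mathbb E\Lambda^{\gamma/(1-\gamma)}\bigr)^{1-\gamma}(\mathbb E\,Q_{kk})^\gamma\le(\mathbb E\Lambda^L)^{\gamma/L}\lesssim1,$$

however $Q$ depends on $H$. Thus (7) becomes

$$C_n\lesssim\sum_{k\in S}\bigl(s\,t_k^{2-\alpha}\bigr)^\gamma. \tag{9}$$

By Lemma 1(a), a vertical strip of width $1$ contains $O(L\sqrt n)$ nodes. By (6), a node of $S$ with $|x_k|<1$ contributes at most $L^{\alpha-2}s^\gamma$ to (9). A node with $w\le-x_k<w+1$, for an integer $w\ge1$, contributes at most $(sw^{2-\alpha})^\gamma$. Therefore

$$C_n\lesssim\sum_{w=1}^{\lfloor\sqrt n\rfloor}\frac1w\cdot w\sqrt n\,\bigl(sw^{2-\alpha}\bigr)^\gamma\lesssim\max_{0\le\mu\le1}n^{f(\mu,\gamma)},$$

where the last step uses (2) and $\sum 1/w\lesssim1$.

All implied constants are uniform in $\gamma$. Moving $\gamma$ by at most $1/L$ changes $n^{f(\mu,\gamma)}$ by a factor of at most $\exp(|\beta|+\alpha)$. The bound therefore extends to every $\gamma\in[0,1]$, which proves (3).

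## IV. Order Optimal Communication Schemes

The bound just obtained suggests moving data in hops of some length $w$, with each node sending at a rate of about $\min(1,sw^{2-\alpha})$. A single link of that length has SNR only $sw^{-\alpha}$. The task is to gain the missing factor $w^2$ for all links simultaneously.

### A. Known Schemes in the Literature

Multihopping between cells of an intermediate size was introduced in [1] and, independently, by Niesen, Gupta and Shah [6]. Both obtain the factor $w^2$ from a recursive cooperation scheme. We keep their multihop architecture and the bursty transmission of [3], and we use row-column routes as in Kulkarni and Viswanath [14]. We replace the recursion by a combination of two other known ideas.

The first is to pair time slots with complementary channels, as in the ergodic interference alignment of Nazer, Gastpar, Jafar and Vishwanath [7]. Özgür and Tse [8] and Niesen [9] used alignment to avoid the hierarchy in dense networks. Alignment alone does not supply the factor $w^2$. Closest to our scheme are the delayed amplify-and-forward schemes of Jeon, Chung and Jafar [10] and of Jeon, Wang and Gastpar [11]. They cancel interference exactly, using $M$ hops for $M$ pairs in [10] and two hops for two pairs in [11].

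The second is coherent relaying, as in Dana and Hassibi [12] and Bölcskei, Nabar, Oyman and Paulraj [13]. It provides an array gain. In [12], however, the number of pairs is at most about the square root of the number of relays.

Pairing each channel with its phase conjugate lets every relay act coherently for every pair. The interference does not cancel, but it is small enough to be treated as noise.

### B. A Two-Hop Scheme: Match Phases Locally, Multihop Globally

**Lemma 3.** *Consider links $u_k\to v_k$, $1\le k\le M$, with distinct transmitters and distinct receivers. Let $J$ be a set of relay nodes containing none of these. For $\rho>0$ and $i\in J$, put*

$$a_{ik}=\sqrt{\rho s}\;r_{iu_k}^{-\alpha/2},\qquad b_{ki}=\sqrt{\rho s}\;r_{v_ki}^{-\alpha/2}.$$

*Suppose that $B\ge1$, $c>0$, and*

$$\sum_ka_{ik}^2\le B\ \ \text{for all }i,\qquad\sum_ib_{ki}^2\le B\ \text{ and }\ \sum_ib_{ki}a_{ik}\ge c\ \ \text{for all }k. \tag{10}$$

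*Then all the links can simultaneously achieve any rate below*

$$\frac16\min(1,1/\rho)\,\ln\Bigl(1+\frac{c^2}{24B^2}\Bigr).$$

We first deduce (4), and then prove the lemma. Given $\mu\in[0,1]$, set

$$g=\max\bigl(3,\lfloor n^{(1-\mu)/2}/L\rfloor\bigr),\qquad w=\sqrt n/g.$$

Then $w\ge L$ and $n^{\mu/2}/3\le w\le2Ln^{\mu/2}$. Tile the network by cells of side $w$, forming $g$ rows and $2g$ columns.

*Routes.* Send each pair's data along the row of its source and then along the column of its destination. A route through a given cell has its source in that cell's row or its destination in that cell's column. By Lemma 1(c), there are at most $3g\cdot2w^2$ such routes. Distribute them evenly among the nodes of the cell, of which there are at least $w^2/2$. Each node is then assigned at most $12g$ routes.

The data of a pair go from the source, through the assigned nodes of the successive cells, to the destination. Each of these nodes decodes and forwards, and hops from a node to itself are omitted. Every hop joins nodes in the same cell or in adjacent cells. Every node transmits in at most $12g+1$ hops and receives in at most $12g+1$ hops.

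*Schedule.* A hop shares its transmitter or its receiver with at most $24g$ other hops. Greedy coloring therefore divides the hops into at most $24g+1$ classes, each with distinct transmitters and distinct receivers. Divide each class further according to the column number of the transmitter modulo $6$. This leaves at most $150g$ classes, which we serve in turn.

*Relays.* Consider a class whose transmitters lie in columns congruent to $h$ modulo $6$. Its receivers lie in columns congruent to $h-1$, $h$ or $h+1$. Let $J$ be the set of all nodes in columns congruent to $h+3$, and take $\rho=w^{\alpha-2}/s$.

Every relay is at distance at least $w$ from every transmitter and receiver of the class. For $r\ge w$ we have

$$\rho s\,r^{-\alpha}=w^{\alpha-2}r^{-\alpha}\le r^{-2}.$$

So the first two conditions in (10) follow from (5).

There are at least six columns, so each transmitter $u_k$ has a cell three places to its left or to its right. This cell contains at least $w^2/2$ relays, all within distance $6w$ of both $u_k$ and $v_k$. Hence

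$$\sum_ib_{ki}a_{ik}\ge\frac{w^2}{2}\,w^{\alpha-2}(6w)^{-\alpha}=\frac{6^{-\alpha}}2=:c.$$

By Lemma 3, every hop of the class achieves a rate $\gtrsim\min(1,sw^{2-\alpha})$. Time sharing among the classes costs a factor of at most $150g$ and respects the power constraints. Repeating the schedule, with packets pipelined along the routes, gives every pair the resulting rate. Therefore

$$C_n\gtrsim\frac ng\min(1,sw^{2-\alpha})=w\sqrt n\,\min(1,sw^{2-\alpha})\gtrsim\min_{0\le\gamma\le1}n^{f(\mu,\gamma)},$$

by (2) and the choice of $w$. This proves (4).

*Proof of Lemma 3:* We use two blocks of $N$ slots each. The network is fixed and $N\to\infty$.

In the first block, $u_k$ sends $\sqrt\rho\,X_k$, where the symbols $X_k$ come from independent random codebooks with i.i.d. $\mathcal{CN}(0,1)$ entries. Let $\phi_{ik}$ be the phase from $u_k$ to relay $i$ in a given slot. The relay stores

$$Y_i=\sum_ka_{ik}e^{j\phi_{ik}}X_k+Z_i,$$

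which has variance at most $B+1\le2B$.

In a slot of the second block, the relays all select the same slot of the first block and send $\sqrt{\rho/(2B)}\,Y_i$. Let $\psi_{li}$ be the current phase from relay $i$ to $v_l$. After multiplying its observation by $\sqrt{2B}$, node $v_l$ has

$$\sum_kF_{lk}X_k+Z_l',\qquad F_{lk}=\sum_ib_{li}a_{ik}e^{j(\psi_{li}+\phi_{ik})}. \tag{11}$$

The Gaussian noise $Z_l'$ has variance $\sum_ib_{li}^2+2B\le3B$. The interference power is $I_l=\sum_{k\ne l}|F_{lk}|^2$.

*Exactly matched phases.* Suppose that $\psi_{li}=-\phi_{il}$ for all $i$ and $l$. Then $F_{ll}=\sum_ib_{li}a_{il}\ge c$.

Fix an integer $q\ge2$, and call an array $(\phi_{ik})$ of multiples of $2\pi/q$, taken modulo $2\pi$, a *type*. For a uniformly random type and $k\ne l$, the terms of

$$F_{lk}=\sum_ib_{li}a_{ik}e^{j(\phi_{ik}-\phi_{il})}$$

are independent with mean zero. The average of $I_l$ over types is therefore

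$$\sum_ib_{li}^2\sum_{k\ne l}a_{ik}^2\le B^2.$$

By Markov's inequality, at least half of the types have $I_l\le2B^2$. Call these types *good for $l$*.

*Pairing the slots.* Give each slot of the first block a type by rounding every $\phi_{ik}$ to the nearest multiple of $2\pi/q$. Give each slot of the second block a type by rounding every $-\psi_{ki}$ in the same way. In both blocks the type of a slot is uniformly distributed.

In the $t$th slot of a given type in the second block, the relays forward their samples from the $t$th slot of that type in the first block. If there is no such slot, they stay silent. This rule uses only causal knowledge of the phases.

By the ergodic theorem, all types have the same limiting frequency in both blocks. So, with probability tending to $1$, for every $l$ at least $N/3$ slots of the first block are forwarded and have a type that is good for $l$.

The coefficients in (11) are uniformly continuous in the phases. We may therefore fix $q$ so large that rounding changes each $F_{ll}$ by at most $c/2$ and each $I_l$ by at most $1$. On the $N/3$ symbols just found, $|F_{ll}|\ge c/2$, and interference and noise have total variance at most

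$$2B^2+1+3B\le6B^2.$$

*Decoding.* Condition on the phases, which the receivers know and which are independent of the codebooks. For $v_l$, the interference plus noise is then circularly symmetric Gaussian, independent from symbol to symbol, and independent of the codebook of $u_l$. Thus $v_l$ has at least $N/3$ uses of a Gaussian channel with known gains and SNR at least $c^2/(24B^2)$. By adding noise it can make the SNR exactly this value.

By the random coding theorem for the Gaussian channel [15, Ch. 9], each link can carry any fixed fraction less than $1$ of

$$\frac N3\ln\Bigl(1+\frac{c^2}{24B^2}\Bigr)$$

nats, with error probability tending to $0$.

*Power.* Each transmitter and relay sends at most $N$ symbols. Given the phases, these are independent Gaussians of variance at most $\rho$, so their total energy exceeds $2\rho N$ with vanishing probability. Let a node stop before it would exceed this energy, and count that event as an error. Some deterministic choice of codebooks then has vanishing total error probability.

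Finally, let all nodes stay idle until $2N\max(1,\rho)$ slots have elapsed in total. Every node now has average power at most $1$, and the rate is as claimed. $\square$

## V. Conclusion

The four operating regimes correspond to four positions of the saddle point of $f$. One coordinate is the hop length of the scheme. The other is the exponent in the inequality $\ln(1+x)\le x^\gamma/\gamma$ used for the upper bound. In both directions, the geometry of path loss is controlled by the inverse square sum (5).

The scheme makes full use of two assumptions of the model in [1]: ergodic fading and knowledge of all phases at the nodes. Its delay is enormous, because the relays must wait for an entire array of phases to match. It gives a short proof of the capacity theorem, but it is not a substitute for hierarchical cooperation when delay or channel knowledge is limited.

## Appendix A: Regularity of the Node Placement

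*Proof of Lemma 1:* (a) Every unit disc meeting the network lies in one of $O(n)$ discs of radius $2$ centered at integer points. Each of these contains $L$ or more nodes with probability at most

$$\binom{2n}{L}\Bigl(\frac{4\pi}{2n}\Bigr)^L\le\Bigl(\frac{4\pi e}{L}\Bigr)^L.$$

This is smaller than any fixed power of $1/n$ for large $n$, so a union bound gives (a).

(b) The pairs have the stated property independently, each with probability tending to $1/4$. Chebyshev's inequality gives (b).

(c) The number of nodes in a cell is binomial with mean $w^2\ge L^2$. By the Chernoff bound, it falls outside $[w^2/2,2w^2]$ with probability at most $2e^{-L^2/8}$. There are at most $2n$ cells, so (c) follows.

For (5), the nodes with $1/L\le r_{ik}<1$ number at most $L$, and each contributes at most $L^2$. For an integer $t\ge1$, the annulus $t\le r_{ik}<t+1$ is covered by $O(t)$ unit discs, so it contributes $O(L/t)$. Summing over $t\le3\sqrt n$ gives a total of at most $L^3+O(L^2)$. $\square$

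## Appendix B: The Spectral Norm of a Random Phase Matrix

*Proof of Lemma 2:* We use the classical moment method, as in [3], but a crude count of walks suffices. By scaling, assume $B=1$, so that every entry has modulus at most $1$.

We have $\|A\|^{2p}\le\mathrm{Tr}\,(AA^*)^p$. The trace is a sum over closed walks of $2p$ steps that start at a row and alternate between rows and columns. Each step uses an entry of $A$, and the term of a walk is the product of these entries or their conjugates. If some entry is used exactly once, the term has expectation zero. Discard these walks.

Group the remaining walks according to which of their $2p$ positions hold the same vertex. There are at most $(2p)^{2p}$ such patterns. Fix one, and consider the steps that reach a vertex not visited before. They use distinct entries, and each of these entries is used at least twice in the walk. The modulus of the term is therefore at most the product of $|A_{ik}|^2$ over these steps.

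Sum this product over the choices of the vertices, dropping the requirement that they be distinct. Begin with the vertex discovered last and work backward. At its turn, each vertex other than the starting one occurs in exactly one remaining factor. Summing over it gives the squared norm of a row or a column, which is at most $1$. The starting vertex has at most $2n$ choices. Each pattern thus contributes at most $2n$, and the lemma follows. $\square$
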